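# RANDOM WALK IN A SLOWLY MIXING MARKOVIAN ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

We determine the fluctuation exponent of a centered random walk on $\mathbb Z$ driven by a Gaussian Markovian environment whose correlations decay like $|x|^{-\beta}$ in space and $t^{-\beta/z}$ in time. For every $z>1$ and all small $\beta$, the displacement is of exact order $t^{1/z}$, with matching stretched exponential tail bounds, and a small force $h$ produces a speed of order $h^{2(z-1)/\beta}$. The coupling to the environment may be arbitrarily strong.

## 1. Introduction

A random walk in a rapidly mixing dynamic environment is expected to be diffusive. Dolgopyat, Keller and Liverani [7] proved a quenched central limit theorem (CLT) for walks coupled weakly to a Markovian environment. Later work relaxed the assumptions on the coupling and on the mixing; see [1, 4, 8, 18]. In these works the environment is renewed too quickly to sustain the traps of Sinai's walk.

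Here we study an environment in which a structure of size $r$ survives for a time $r^z$ and the correlations are not integrable. There are three natural guesses for the size of a centered walk $X_t$.

- Integrating the time correlation at a fixed site gives the Taylor–Kubo value $t^{1-\beta/2z}$.
- Averaging the drift over the region visited gives the mean-field value $t^{2/(2+\beta)}$.
- If the walk is caught by traps and moves with them, the answer is $t^{1/z}$.

The choice among them has long been debated for particles sliding on fluctuating surfaces [5, 9, 11, 12]. For the symmetric exclusion process, which corresponds to $\beta=1$, $z=2$, even simulations have led to conflicting predictions [2, 12].

Rigorous results are scarce. For incompressible Gaussian Markovian flows, Fannjiang and Komorowski [10] obtained fractional Brownian motion in a weak coupling limit, but such flows have no traps. Huveneers and Simenhaus [13] treated a Brownian potential that flattens under the deterministic heat equation. Closest to our setting, Baldasso, Hilário, Kious and Teixeira [3] used box crossings to prove a lower bound $t^{\xi}$, for some $\xi>0$, for symmetric walks coupled weakly to positively associated, polynomially mixing fields. They ask for upper bounds, for results beyond weak coupling and for examples of anomalous diffusion.

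We prove that the third guess is correct, up to constants, for every $z>1$ when $\beta$ is small. The first two guesses then predict almost ballistic motion. The walk is in fact superdiffusive for $z<2$ and subdiffusive for $z>2$. For $z=2$ it has the diffusive scale but satisfies no CLT. We also find its tails and its response to a small force. Our bound on $\beta$ is not explicit, and we do not settle the case of the exclusion process.

As in [3], we work with crossings of boxes by coalescing trajectories. We show by induction on $r$ that a box of size about $r\times r^z$ is likely to block leftward motion, once we add a force equal to $K$ times the amplitude of the field at scale $r$. This amplitude decreases with $r$, so each step must save some force. We save it by selecting places where the intermediate scales push to the right. This blocks the walk for a short time only. To block it for longer, we show that it regularly regains its position. By symmetry this has probability at least $1/2$, and we prove that a force much larger than $\sqrt K$ makes it very likely.

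That last step uses the decision tree inequality of O'Donnell, Saks, Schramm and Servedio [17]. Its use for Gaussian fields is due to Muirhead and Vanneuville [16]. The idea of applying it to the small scales of a white noise decomposition, and Gaussian isoperimetry to the large ones, is due to Muirhead [15]. Here the necessary bound on revealments comes from the induction itself.

Section 2 states the results and derives them from two estimates on the speed. Section 3 proves those estimates. Section 4 proves the facts about the environment used along the way, and the Appendix contains the decision tree inequality.

**Convention.** The letters $c,C$ denote positive constants depending only on the parameters $z$ and $A$ below, while $c_\beta,C_\beta$ may also depend on $\beta$. Their values may change, but numbered constants are fixed. We write $o(1)$ for a quantity that tends to zero as $\beta\to0$, uniformly in the scale, with $z$, $A$ and any integers declared fixed held constant. We always take $\beta\le1/2$.

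## 2. Model and results

### 2.1. The random walk

Write $p=(x,t)$ for points of $\mathbb Z^2$. Let $u:\mathbb Z^2\to\mathbb R$ be the environment, $h\in\mathbb R$ a force and $\varphi:\mathbb R\to[0,1]$ a function. The walk $X^h$ starts at $0$. From site $x$ at time $t$ it jumps to $x+1$ with probability $\varphi(u(x,t)+h)$, and otherwise to $x-1$. We write $X=X^0$. The quenched law is $P_u$, and $\mathbb P$ is the joint law of walk and environment.

### 2.2. The environment

Fix $z>1$ and $A\ge1$. For $j\ge0$ put

$$r_j=2^j,\qquad \tau_j=2^{\lceil zj\rceil},\qquad a_j=\sqrt\beta\,2^{-\beta j/2},\qquad |p|_j=\max\{|x|/r_j,\ |t|/\tau_j\}.$$

Note that $\max\{2^n,2^{zn-1}\}\le\tau_{j+n}/\tau_j\le2^{zn+1}$.

**Assumption (A0)** (*Decomposition into scales*). We have $u=\sum_{j\ge0}a_jU_j$ with $U_j=g_j*\xi_j$, where the $\xi_j(p)$ are independent standard Gaussians.

**Assumption (A1)** (*Symmetry*). $g_j(-x,t)=g_j(x,t)$ and $\varphi(-s)=1-\varphi(s)$.

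**Assumption (A2)** (*Locality*). $|g_j(p)|\le A(r_j\tau_j)^{-1/2}(1+|p|_j)^{-10}$.

**Assumption (A3)** (*Regularity*). $\|g_j\|_2\ge A^{-1}$ and $\|g_j(\cdot+p)-g_j\|_2^2\le A|p|_j$.

**Assumption (A4)** (*Monotonicity*). The function $\varphi$ is $C^1$ with bounded derivative, and
$$\varphi'(s)\ge A^{-1}e^{-A|s|}\varphi(s)(1-\varphi(s)).$$

The factor $\sqrt\beta$ keeps the variance of $u$ of order one. Assumption (A4) allows uniformly elliptic rules such as $\frac12+\frac14\tanh s$. It also allows all the rules $(1+e^{-\lambda s})^{-1}$, $\lambda\ge1$, with the same $A$.

### 2.3. Fluctuations and response

**Theorem 1.** *There is $\beta_0=\beta_0(z,A)>0$ such that the following holds under Assumptions* (A0)–(A4) *when $0<\beta\le\beta_0$.*

(a) *For $t\ge C_\beta$ and $t^{1/z}\le x\le c_\beta t$,*

$$e^{-C_\beta(x^z/t)^{\beta/(z-1)}}\le\mathbb P(X_t\ge x)\le\mathbb P\Big(\max_{s\le t}|X_s|\ge x\Big)\le C_\beta e^{-c_\beta(x^z/t)^{\beta/(z-1)}}.$$

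*The last inequality holds for all $x>0$ and $t\ge1$.*

(b) *For every $\eta>0$,*

$$\liminf_{t\to\infty}\mathbb P\big(P_u(X_t\ge t^{1/z})\ge1-\eta\big)>0.$$

**Theorem 2.** *Under the same hypotheses, for $0<h\le c_\beta$, almost surely*

$$c_\beta h^{2(z-1)/\beta}\le\liminf_{t\to\infty}\frac{X^h_t}{t}\le\limsup_{t\to\infty}\frac{X^h_t}{t}\le C_\beta h^{2(z-1)/\beta}.$$

**Remark 2.1.** Part (a) gives $\mathbb E|X_t|^q\asymp t^{q/z}$ for all $q>0$. We may assume $\beta z/(z-1)<2$. Then every limit point of $t^{-1/z}X_t$ has tails heavier than Gaussian, so no normalization yields a nondegenerate CLT. By (b) and its mirror image, the quenched law remains random at large times. By Theorem 2, the mobility is zero.

Both theorems follow from one statement: a force of order $a_k$ produces a speed of order $r_k/\tau_k$.

**Proposition 2.2.** *If $\beta\le\beta_0$, there are $H$ and $k_0$, depending on $z,A,\beta$, such that the following holds for $k\ge k_0$ and all integers $M,t\ge1$. If $|h|\le2Ha_k$, then*

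$$\mathbb P\Big(\max_{s\le c_\beta M\tau_k}|X^h_s|\ge Mr_k\Big)\le C_\beta e^{-c_\beta M^\beta}.\tag{2.1}$$

*If $h\ge Ha_k$, then*

$$\mathbb P\Big(X^h_t<\frac{r_kt}{16\tau_k}\Big)\le C_\beta e^{-c_\beta(t/\tau_k)^{\beta/(1+z)}}.\tag{2.2}$$

*Proof of Theorems 1 and 2.* Implicit constants in this proof may depend on $\beta$. For small $h$ choose $k$ with $Ha_k\le h\le2Ha_k$. Then $r_k/\tau_k\asymp h^{2(z-1)/\beta}$, and Theorem 2 follows by Borel–Cantelli.

For the upper bound in Theorem 1(a), we may assume $x\le t$. Let $k\ge k_0$ be minimal with $r_k^{z-1}\ge2t/(c_\beta x)$, where $c_\beta$ is the constant in (2.1). Then $x/r_k\asymp(x^z/t)^{1/(z-1)}$. If $x<r_k$ the bound is trivial. Otherwise apply (2.1) with $M=\lfloor x/r_k\rfloor$.

For the lower bounds, fix $\eta\in(0,1)$. By increasing $x$ by a constant factor, we may assume that $x/t^{1/z}$ is large in terms of $\beta$ and $\eta$. Let $k$ be maximal with $\tau_k/r_k\le t/(16x)$. Then $k\ge k_0$ because $x\le c_\beta t$, and
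$$M:=t/\tau_k\asymp(x^z/t)^{1/(z-1)}$$
is large. Take $h=Ha_k$. By Proposition 2.2, with probability at least $1-\eta/2$ we have $X^h_t\ge x$ and the graph of $X^h$ up to time $t$ lies in $D=\{|p|_k\le C_\beta M\}$.

Choose $j$ with $2^{j-k}\asymp M$ and $|p|_j\le A^{-3}$ on $D$. Add $f=2A^2(h/a_j)\,g_j(-\,\cdot)$ to the noise $\xi_j$. By (A3), $\operatorname{Cov}(U_j(p),U_j(0))\ge1/(2A^2)$ on $D$, so this shift raises $u$ by at least $h$ on $D$. Also $\|f\|_2^2\le C_\beta M^\beta$.

By the comparison (3.1) below, the unforced walk in the shifted field stays weakly to the right of $X^h$ while the latter is in $D$. Hence the event $E=\{P_u(X_t\ge x)\ge1-\eta\}$ has probability at least $1/2$ under the shifted law. The Cameron–Martin formula and the Cauchy–Schwarz inequality give
$$\mathbb P(E)\ge\tfrac14e^{-\|f\|_2^2}.$$
This proves (b), and $\eta=1/2$ gives the lower bound in (a). □

### 2.4. A concrete model: Ornstein–Uhlenbeck modes

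Let $\psi\ge0$ be smooth, even and supported in $\{1/2\le|\omega|\le2\}$, with $\sum_{j\in\mathbb Z}\psi(2^j\omega)^2=1$ for $\omega\ne0$. The cutoff $\Psi(\omega)=\sum_{j\ge0}\psi(2^j\omega)^2$ equals one for $0<|\omega|\le1$. Let $u$ be the stationary centered Gaussian field with

$$\mathbb E\,u(x,t)u(0,0)=\beta\int|\omega|^{\beta-1}e^{i\omega x-|\omega|^z|t|}\,\Psi(\omega)\,d\omega.\tag{2.3}$$

Then $(u(\cdot,t))_t$ is a reversible Markov chain in which the mode $\omega$ relaxes at rate $|\omega|^z$. Its correlations decay like $|x|^{-\beta}$ and $|t|^{-\beta/z}$. It is the one-dimensional version of the flows in [10].

**Theorem 3.** *The field* (2.3) *satisfies the conditions on $u$ in* (A0)–(A3), *with $A$ depending only on $z$ and $\psi$. Hence, for any symmetric rule satisfying* (A4), *Theorems 1 and 2 apply to it for all small $\beta$.*

## 3. Proofs: the walk under Assumptions (A0)–(A4)

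Throughout, we set
$$K=\beta^{-3/4},\qquad k_1=\lceil2\log_2(1/\beta)\rceil.$$
Thus $K\to\infty$ and $\beta K\to0$. We also use a large fixed integer $m=m(z,A)$, which is chosen before $\beta_0$.

### 3.1. Trajectories and truncated fields

Let the $\zeta(p)$ be uniform on $[0,1]$ and independent of each other and of the noises. For a field $v$, a *$v$-trajectory* starts at a point with $x+t$ even. At $p$ it steps right if $\zeta(p)\le\varphi(v(p))$, and left otherwise. Thus $X^h$ is the $(u+h)$-trajectory from the origin.

Trajectories cannot change order without meeting. So if $\gamma$ is a $v$-trajectory and $\gamma'$ a $v'$-trajectory,

$$\gamma\le\gamma'\ \text{ is preserved as long as }v\le v'\text{ wherever they meet.}\tag{3.1}$$

A *box* is a rectangle with corners in $(2\mathbb Z)^2$, and a *$j$-box* has width $r_j$ and duration $\tau_j$. The box $[x_1,x_2]\times[t_1,t_2]$ is a *$v$-barrier* if no $v$-trajectory goes from $x_2$ to $x_1$ during $[t_1,t_2]$. This event depends only on $(v,\zeta)$ in the box, and by (3.1) it is increasing in $v$.

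Let $\chi_l(p)=\min\{1,(2-2|p|_l)_+\}$ and define

$$u_k=\sum_{j\le k}a_j\big(g_j\chi_{\lceil(j+k)/2\rceil}\big)*\xi_j,\qquad R_k=\sum_{j\le k}a_jU_j-u_k,\qquad Y_{i,k}=\sum_{i<j\le k}a_jU_j.$$

Then

$$u_k-u_i=Y_{i,k}+R_i-R_k.\tag{3.2}$$

The field $u_k$ is stationary, has variance at most $C$, and is independent of $(\xi_j)_{j>k}$. The restrictions of $(u_k,\zeta)$ to sets at mutual $|\cdot|_k$-distance at least $2$ are independent. By (A1), the mirror image of the family of $(u_k+h)$-trajectories has the law of the family of $(u_k-h)$-trajectories. The same holds for $u$.

The next three lemmas concern only the environment and are proved in Section 4.

**Lemma 3.1.** *Let $i<k$. For every $k$-box $B$, every $i$-box $B'$ and $\lambda>0$,*

$$\mathbb P\Big(\sup_B|R_k|>\lambda a_k\Big)+\mathbb P\Big(\operatorname*{osc}_{B'}Y_{i,k}>\lambda a_i\Big)\le Ce^{-c\lambda^2}.$$

In particular, if $k-i$ is fixed, then $a_i/a_k=1+o(1)$ and, on any fixed number of $k$-boxes,

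$$|u_k-u_i|\le Ka_k/2\quad\text{with probability }1-o(1).\tag{3.3}$$

**Lemma 3.2.** *There are $c_0,n_0$ with the following property. Let $n=k-i$ and $\min\{n,1/\beta\}\ge n_0$. Consider $\lceil2^{n/8}\rceil$ $i$-boxes whose lower left corners are at mutual $|\cdot|_{i+\lceil n/2\rceil}$-distance at least one. One of them can be selected, as a function of $(\xi_j)_{j>i}$, so that with probability at least $1-e^{-c_0n}$,*

$$u_k-u_i\ge c_0a_i\min\{n,1/\beta\}\quad\text{on the selected box.}$$

The *$k$-cells* are the sets $[qr_k,(q+1)r_k)\times[n\tau_k,(n+1)\tau_k)$, indexed by their column $q$ and row $n$. For a $k$-cell $Q$, let $Q^+$ be its $|\cdot|_k$-neighborhood of radius $3$. A set of cells is *$M$-admissible* if it lies in a connected set of at most $M$ cells containing the cell $(0,0)$.

**Lemma 3.3.** *There is $\Lambda=\Lambda(z,A,\beta)$ with the following property. Call a $k$-cell $Q$ exceptional if $\sup_{Q^+}|u-u_k|>\Lambda a_k$. With probability at least $1-\exp(-c_\beta M^{\beta/(1+z)})$, every $M$-admissible set has at most $M/44$ exceptional cells. If only sets with at most one cell per column are considered, the exponent $\beta/(1+z)$ can be replaced by $\beta$.*

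### 3.2. Reduction to two local estimates

Call the $k$-cell $(0,0)$ *$v$-good* if

- $[-r_k,0]\times[0,\tau_k]$ and $[2r_k,3r_k]\times[0,\tau_k]$ are $v$-barriers, and
- the $v$-trajectory from the origin hits $3r_k$ by time $\tau_k$.

This event is increasing in $v$ and is determined inside $[-r_k,3r_k]\times[0,\tau_k]$. For other cells it is defined by translation. Put $C_1=2/c_0$.

**Proposition 3.4.** *For small $\beta$ the following hold.*

(a) *Let $n\ge C_1K$, $k-n\ge2m$ and $|h|\le a_{k-n}$. A box of width at least $2^{-n/4}r_k$ and duration $\tau_{k-n-m}$ is a $(u_k+h)$-barrier with probability at least $1-e^{-c_1n}$.*

(b) *For $k>k_1$, a $k$-cell is $(u_k+3Ka_k)$-good with probability $1-o(1)$.*

*Proof of Proposition 2.2.* Let $H=3K+\Lambda$, $r=r_k$ and $\tau=\tau_k$.

We begin with (2.1). Choose $n\ge C_1K$, depending on $\beta$, so large that $2^{\beta n/2}\ge\Lambda+2H$ and $8e^{-c_1n/6}\le e^{-1}$. Put $k_0=k_1+n+2m$ and $T=\tau_{k-n-m}$, so that $T\ge c_\beta\tau$. By symmetry it suffices to bound the probability that $X^h$ hits $-Mr$ by time $MT/10$.

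On this event, let $t_q$ be the hitting time of $-qr$ and $n_q=\lfloor t_q/T\rfloor$. Then $0=n_0\le\dots\le n_M\le M/10$. So $n_q=n_{q+1}$ for at least $9M/10$ values of $q<M$. For each of them,
$$[-(q+1)r,-qr]\times[n_qT,(n_q+1)T]$$
is not a $(u+h)$-barrier.

The $k$-cells containing the lower left corners of these boxes form a $3M$-admissible set with at most one cell per column. By Lemma 3.3, outside an event of probability $e^{-c_\beta M^\beta}$, at least $M/2$ of the boxes also fail to be barriers for $u_k-(\Lambda+2H)a_k$. At least $M/6$ of those lie in columns congruent modulo $3$, and such boxes are independent. There are at most $4^M$ sequences $(n_q)$ and $2^M$ sets of columns. By Proposition 3.4(a), the remaining probability is at most $8^Me^{-c_1nM/6}\le e^{-M}$. This proves (2.1).

For (2.2), call a cell *bad* if it is not $(u+h)$-good. A bad cell is either exceptional or not $(u_k+3Ka_k)$-good. Events of the second kind have probability $o(1)$ and a bounded range of dependence. There are at most $16^M$ connected sets of $M$ cells containing $(0,0)$. So, for small $\beta$, the probability that one of them has more than $M/44$ cells of the second kind is at most $e^{-M}$. Use Lemma 3.3 and sum over $M\ge t/\tau$. Outside an event whose probability is bounded as in (2.2), every such set of size $M\ge t/\tau$ has at most $M/22$ bad cells.

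Let $N=\lceil t/\tau\rceil-1$. Put $s_n=n\tau$ for $n\le N$ and $s_{N+1}=t$. Define
$$e_n=\lfloor X^h_{s_n}/r\rfloor,\qquad\Delta_n=e_{n+1}-e_n.$$
Let $I_n$ be the interval of columns visited during $[s_n,s_{n+1}]$, and let $b_n$ count the bad cells $(q,n)$ with $q\in I_n$.

After visiting a good cell $(q,n)$, the walk cannot enter column $q-2$ before the end of that row. Therefore
$$\max I_n-e_{n+1}\le b_n+1,\qquad e_n-\min I_n\le b_n+1.$$
It follows that $|I_n|\le\Delta_n+2b_n+3$ and $\Delta_n\ge-b_n-1$. If $n<N$ and $b_n=0$, then $\Delta_n\ge2$ by (3.1). Thus $\Delta_n+3b_n\ge1$ for all $n<N$, which gives $|I_n|\le4\Delta_n+11b_n$. For $n=N$ the same bound holds with $6$ added.

The cells $(q,n)$ with $q\in I_n$ form a connected set containing $(0,0)$, of some size $M\ge t/\tau$. Summing over $n$ yields
$$M\le4e_{N+1}+M/2+6.$$
Hence $X^h_t\ge r(M/8-3/2)\ge rt/(16\tau)$ when $t\ge24\tau$. For smaller $t$, (2.2) is trivial. □

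### 3.3. Barriers at every scale

For $k\ge2m$ we shall prove

$$\mathbb P\big([0,r_k]\times[0,\tau_{k-m}]\text{ is a }(u_k+Ka_k)\text{-barrier}\big)\ge1/2.\tag{B$_k$}$$

**Lemma 3.5.** *For given $k$ and $n$, $(\mathrm B_{k-n})$ implies Proposition* 3.4(a).

*Proof.* Put $i=k-n$. Along the bottom of the box place $n$ groups of $\lceil2^{n/8}\rceil$ $i$-boxes, with consecutive corners $r_{i+\lceil n/2\rceil}$ apart. They fit in the width $2^{3n/4}r_i$ because $n$ is large. Select one box from each group by Lemma 3.2.

For small $\beta$ we have $c_0\min\{n,1/\beta\}\ge2K$. So, with probability at least $1-ne^{-c_0n}$, we have $u_k+h\ge u_i+Ka_i$ on all the selected boxes. Given $(\xi_j)_{j>i}$, their initial parts of duration $\tau_{i-m}$ are $(u_i+Ka_i)$-barriers independently, each with probability at least $1/2$. One success suffices. The failure probability is at most $ne^{-c_0n}+2^{-n}\le e^{-c_1n}$. □

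The next lemma turns barriers of short duration into one of long duration. We prove it in Section 3.4.

**Lemma 3.6.** *Let $k>k_1$ and assume $(\mathrm B_i)$ for $2m\le i\le k-m$. Let $N$ and $r_k/w\ge8$ be fixed powers of two, and let $T\le\tau_k$ be a positive even integer. Let $v=u_k+K'a_k$ with $K'\ge K$. Outside an event of probability $o(1)$ the following holds. If all the boxes*

$$[qw,(q+1)w]\times[nT,(n+1)T],\qquad0\le q<6,\quad0\le n<N,\tag{3.4}$$

*are $v$-barriers, then so is $[0,6w]\times[0,NT]$.*

*Proof of $(\mathrm B_k)$ and of Proposition* 3.4(a). Suppose first that $k\le k_1$. Then $Ka_k\ge\beta^{-1/4}/2$, and $[-r_k,r_k]\times[0,\tau_k]$ has at most $\beta^{-C}$ points. So with probability $1-o(1)$,

$$u_k+Ka_k\ge1\quad\text{on }[-r_k,r_k]\times[0,\tau_k].\tag{3.5}$$

By (A4), $\varphi(1)\ge1/2+c$. For the constant field $1$, the box in $(\mathrm B_k)$ therefore fails to be a barrier with probability at most $(\tau_k+1)e^{-cr_k}$. This is below $1/4$ for large $m$, so $(\mathrm B_k)$ holds.

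Now let $k>k_1$ and argue by induction. Put
$$i=k-m,\qquad w=r_k/8,\qquad T=\tau_{i-m},\qquad N=\tau_i/T\le2^{zm+1}.$$
In each of the six strips $[qw,(q+1)w]\times[0,\tau_i]$ place $m^2$ groups of $i$-boxes as in Lemma 3.5, now with $n=m$. They fit if $m$ is large. Select one box from each group.

For small $\beta$,
$$K(a_i-a_k)\le\beta Kma_i\le c_0ma_i.$$
So with probability at least $1-6m^2e^{-c_0m}$ we have $u_k+Ka_k\ge u_i+Ka_i$ on all the selected boxes.

Each box in (3.4) contains $m^2$ pieces of selected boxes, of size $r_i\times T$. By $(\mathrm B_i)$ and conditional independence, the probability that none of these pieces is a $(u_i+Ka_i)$-barrier is at most $2^{-m^2}$. By Lemma 3.6, the event in $(\mathrm B_k)$ fails with probability at most
$$6m^2e^{-c_0m}+6\cdot2^{zm+1-m^2}+o(1).$$
This is below $1/2$ if $m$ is large and then $\beta$ is small. Lemma 3.5 now gives Proposition 3.4(a). □

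With twice the force we obtain barriers of any fixed shape.

**Lemma 3.7.** *Let $L$ be a fixed power of two and $k>k_1$. Then $[0,r_k/L]\times[0,\tau_k]$ is a $(u_k+2Ka_k)$-barrier with probability $1-o(1)$.*

*Proof.* Fix a large $n$ and put $i=k-n$, $w=r_k/(8L)$, $T=\tau_{i-m}$ and $N=\tau_k/T$. By (3.3), $u_k+2Ka_k\ge u_i+Ka_i$ on the box with probability $1-o(1)$. Each box in (3.4) contains $2^n/(32L)$ independent boxes of size $r_i\times T$. By $(\mathrm B_i)$ and Lemma 3.6, the failure probability is at most
$$6\cdot2^{z(n+m)+1}\,2^{-2^n/(32L)}+o(1).$$
The first term is arbitrarily small for large $n$. □

### 3.4. Regaining lost ground

Let $s,W\le r_k$ and $T\le\tau_k$ be positive even integers. For even $x\in[0,s]$, follow the $v$-trajectory from $(x,0)$ and freeze it when it hits $x\pm W$. Let $F_x(v)$ be the indicator that its position at time $T$ is at least $x$. Let $F(v)$ be the average of $F_x(v)$ over these $x$. Both functions are nondecreasing when left steps are changed into right steps.

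**Lemma 3.8.** *Let $k>k_1$ and assume $(\mathrm B_i)$ for $2m\le i\le k-m$. Then*

$$\mathbb P\big(F(u_k+Ka_k)=0\big)\le o(1)\,r_k/s.$$

*Proof.* Let $J=\lceil3C_1K\rceil$. Call the variables $\xi_j$ with $k-J<j\le k$ *coarse*. Call $\zeta$ and the $\xi_j$ with $j\le k-J$ *fine*. For $h\in[0,a_k]$ set
$$q_h=\mathbb E\big[F(u_k+h)\mid\text{fine variables}\big],\qquad f(h)=\mathbb Eq_h.$$
By symmetry and monotonicity, $f(h)\ge1/2$. We show that $q_h$ has small variance for some $h$, and then deal with the coarse variables by concentration.

We first group the fine variables into coordinates. Each $\zeta(p)$ is one coordinate. For $j\le k-J$ let $l=\lceil(j+k)/2\rceil$. The restriction of $\xi_j$ to an $l$-cell $B$ is one coordinate. It affects $u_k$ only on the union $B^*$ of $B$ and its eight neighbors.

Let $F'_x$ be $F_x(u_k+h)$ computed with the same fine variables and an independent copy of the coarse ones. Then $\operatorname{Var}q_h$ is the average over $x$ of $\operatorname{Cov}(F,F'_x)$, where $F=F(u_k+h)$. To compute $F'_x$, reveal the copied coarse variables, and then follow the trajectory, revealing fine coordinates when they are needed. The copied variables have no influence on $F$. So Lemma A.1 gives

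$$\operatorname{Var}q_h\le\sum_{e\text{ fine}}\delta_e\operatorname{Inf}_e(F),\tag{3.6}$$

where $\delta_e$ is the probability of revealing $e$, averaged over $x$.

*Revealments.* The coordinate $(j,B)$ is revealed only if the trajectory meets $B^*$ before it is frozen. Let $d$ be the diameter of the set of sites visited, during the time span of $B^*$, by the frozen trajectory started at the origin. Translating the trajectory from $x$ to the origin gives
$$\delta_{(j,B)}\le C(r_l+\mathbb Ed)/s.$$
In the same way, $\delta_{\zeta(p)}\le C/s$.

Put $n=k-l-m-2$. For small $\beta$ we have $n\ge(k-j)/3\ge C_1K$ and $2m\le k-n\le k-m$. The time span of $B^*$ has length $3\tau_l\le\tau_{k-n-m}$. Divide $[-r_k,r_k]$ into intervals of length $2^{-\lfloor\alpha n\rfloor}r_k$, where $\alpha=\min\{1/4,c_1/2\}$. By Lemma 3.5 and symmetry, a given interval is crossed in either direction during that time span with probability at most $2e^{-c_1n}$. If none is crossed, $d$ is at most twice their length. In any case $d\le2r_k$. Hence $\mathbb Ed\le C2^{-\alpha n}r_k$, and

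$$\delta_{(j,B)}\le C(r_k/s)\,2^{-\alpha(k-j)/3}.\tag{3.7}$$

*Influences.* Write $v=u_k+h$. Let $\widetilde F(v)$ be the expectation of $F(v)$ over $\zeta$. It is a $C^1$ function of at most $Cr_k\tau_k$ values $v(p)$. Its partial derivatives are nonnegative, and $f'(h)=\sum_p\mathbb E\,\partial_p\widetilde F$.

Let $D_p\in[0,1]$ be the increase in $F$ when the step at $p$ is changed from left to right. Then
$$\operatorname{Inf}_{\zeta(p)}(F)=2\,\mathbb E\big[\varphi(v(p))(1-\varphi(v(p)))D_p\big],\qquad\mathbb E\,\partial_p\widetilde F=\mathbb E\big[\varphi'(v(p))D_p\big].$$
Since $\mathbb P(|v(p)|>C\sqrt k)\le(r_k\tau_k)^{-1}$, Assumption (A4) yields

$$\sum_p\operatorname{Inf}_{\zeta(p)}(F)\le Ce^{C\sqrt k}f'(h)+C.\tag{3.8}$$

For the coordinate $(j,B)$ we use the rotation argument of Maurey and Pisier. On $B$, replace $\xi_j$ by $\xi_j\cos\theta+\xi'_j\sin\theta$, with $\xi_j'$ an independent copy. Call the resulting field $v_\theta$. Monotonicity gives $|F(v)-F(v')|\le F(v\vee v')-F(v\wedge v')$. Apply this along a partition of $[0,\pi/2]$, average over $\zeta$, and let the mesh tend to zero. We obtain
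$$\operatorname{Inf}_{(j,B)}(F)\le\int_0^{\pi/2}\sum_{p\in B^*}\mathbb E\big[|\partial_\theta v_\theta(p)|\,\partial_p\widetilde F(v_\theta)\big]\,d\theta.$$
The field $v_\theta$ has the law of $v$. The Gaussian $\partial_\theta v_\theta(p)$ is independent of it and has variance at most $Ca_j^2$. Each $p$ lies in nine sets $B^*$, so

$$\sum_B\operatorname{Inf}_{(j,B)}(F)\le Ca_jf'(h).\tag{3.9}$$

*Conclusion.* Insert these bounds into (3.6) and average over $h\in[0,a_k]$, using $\int f'\le1$. For some $h$ in this interval,

$$\operatorname{Var}q_h\le C\frac{r_k}{s}\Big(\frac{e^{C\sqrt k}}{r_ka_k}+\sum_{n\ge J}2^{(\beta/2-\alpha/3)n}\Big)=o(1)\frac{r_k}{s}.$$

Indeed, $J\to\infty$, and the first term in parentheses is at most $C\beta^{-1/2}2^{-k/2}\le C\sqrt\beta$. By Chebyshev's inequality, $q_h\ge1/4$ outside an event of probability $o(1)r_k/s$.

Fix fine variables for which $q_h\ge1/4$. The set of coarse variables with $F(u_k+h)>0$ then has Gaussian measure at least $1/4$. Its Euclidean $\rho$-neighborhood has measure at least $1-Ce^{-c\rho^2}$. Since $\beta J\le1$, moving the coarse variables by $\rho$ changes each $u_k(p)$ by at most $C\rho\sqrt J\,a_k$. For $\rho=c\sqrt K$ this is at most $(K-1)a_k$. So $F(u_k+Ka_k)>0$ on that neighborhood, whose measure is $1-o(1)$. □

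*Proof of Lemma 3.6.* Take $W=2w$, $s=w/N$ and $y_n=4w-ns$. Apply Lemma 3.8 to the translate of $F$ by $(y_{n+1},nT)$, for each $n<N$. Outside an event of probability $o(1)$, for every $n<N$ there is an even $x_n\in[y_{n+1},y_n]$ with the following property. The $v$-trajectory from $(x_n,nT)$ either hits $x_n+2w$ during $[nT,(n+1)T]$, or ends this period at a position at least $x_n$.

Suppose that the boxes (3.4) are barriers. Then a trajectory that is at or to the right of some $y\in[2w,6w]$ stays strictly to the right of $y-2w$ for the rest of the current period. So in both cases the trajectory from $(x_n,nT)$ ends the period at a position at least $x_n$. By (3.1), every trajectory $\gamma$ satisfies
$$\gamma(nT)\ge y_n\quad\Longrightarrow\quad\gamma((n+1)T)\ge y_{n+1}.$$
A trajectory that visits $6w$ stays to the right of $4w$ for the rest of that period. It is therefore at a position at least $y_n\ge3w$ at each later time $nT$, and to the right of $w$ in between. Thus it does not reach $0$ by time $NT$. □

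### 3.5. Moving forward

Let $w_k=r_{k-m}$. There is a *$k$-push* at $(x,t)$ if the trajectory from $(x,t)$ hits $x+2w_k$ before $x-2w_k$, and within time $\tau_k$. This event is increasing in the field and is determined inside $[x-2w_k,x+2w_k]\times[t,t+\tau_k]$. For $k\ge2m$ we shall prove

$$\mathbb P\big(\text{there is a }k\text{-push at the origin for }u_k+2Ka_k\big)\ge1/2.\tag{P$_k$}$$

Barriers prevent the walk from losing what a push has gained.

**Lemma 3.9.** *Fix integers $n\ge2$ and $L\ge1$. Let $k>k_1$ and $i=k-n$, and assume $(\mathrm P_i)$. Let $v=u_k+K'a_k$ with $K'\ge2K$. Let $\mathcal T$ be a set of $Ln^2$ multiples of $4\tau_i$ in $[0,\tau_k)$, chosen as a function of $(\xi_j)_{j>i}$. Outside an event of probability $L2^{-n^2}+o(1)$ the following holds. If*

$$v\ge u_i+2Ka_i\quad\text{on }[-3w_i,Lw_i]\times[t,t+\tau_i]\text{ for all }t\in\mathcal T,\tag{3.10}$$

*then the $v$-trajectory from the origin hits $Lw_i$ by time $\tau_k$, and before $-w_i$.*

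*Proof.* By Lemma 3.7, with probability $1-o(1)$ all the boxes $[qw_i,(q+1)w_i]\times[0,\tau_k]$, $-1\le q\le L-2$, are $v$-barriers.

Split $\mathcal T$ into consecutive groups of $n^2$ times, indexed by the same values of $q$. Condition on $(\xi_j)_{j>i}$ and use $(\mathrm P_i)$ and independence. Outside an event of probability $L2^{-n^2}$, each group $q$ contains a time $t_q$ with an $i$-push at $(qw_i,t_q)$ for $u_i+2Ka_i$. Under (3.10), these are also pushes for $v$.

Suppose that the trajectory has visited $(q+1)w_i$ by time $t_q$, as it has for $q=-1$. The barrier keeps it to the right of $qw_i$. By (3.1), it then visits $(q+2)w_i$ by time $t_q+\tau_i$. Induction on $q$ completes the proof. □

*Proof of $(\mathrm P_k)$.* For $k\le k_1$, use (3.5) and compare with the constant field $1$. Its trajectories have drift at least $c$, while $w_k\ge2^m$ and $\tau_k\ge2^mw_k$. This gives $(\mathrm P_k)$ for large $m$.

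For $k>k_1$ we argue by induction. We apply Lemma 3.9 with $n=m$, $i=k-m$, $L=2^{m+1}$ and $K'=2K$. Then $Lw_i=2w_k=2r_i$. It remains to choose $\mathcal T$.

Let $n'=\lfloor m(z-1)/(2z)\rfloor$ and $l=k-n'$. Apply Lemma 3.2 to $l$-boxes over the interval $[-r_l/2,r_l/2]$, with starting times $\tau_{l+\lceil n'/2\rceil}$ apart. These fit in the time interval $[0,\tau_k]$. With probability at least $1-e^{-c_0n'}$, the selected box satisfies
$$u_k-u_l\ge c_0n'a_l\ge cma_i.$$

The time span of that box contains
$$\tau_l/(4\tau_i)\ge2^{(z+1)m/2-3}$$
intervals $[t,t+\tau_i]$ with $t\in4\tau_i\mathbb Z$. The field $Y_{i,l}$ is independent of the selection and has variance at most $Cma_i^2$. By Markov's inequality, with probability at least $9/10$, at least half of these times satisfy $Y_{i,l}(0,t)\ge-C\sqrt m\,a_i$. Because $z>1$, there are then at least $Lm^2$ such times when $m$ is large. Let $\mathcal T$ consist of the first $Lm^2$ of them. If there are too few, choose $\mathcal T$ arbitrarily.

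By Lemma 3.1 and a union bound, with probability at least $9/10$, the quantities $|R_i|$, $|R_l|$ and $\operatorname{osc}Y_{i,l}$ are at most $C\sqrt m\,a_i$ on each of the $i$-boxes tiling $[-2r_i,2r_i]\times[0,\tau_k]$. When all these events occur, (3.2) shows that on the regions in (3.10),
$$u_k-u_i\ge(cm-C\sqrt m)a_i\ge2\beta Kma_i\ge2K(a_i-a_k),$$
for large $m$ and small $\beta$. So (3.10) holds. The total failure probability is at most
$$e^{-c_0n'}+\tfrac15+2^{m+1-m^2}+o(1)<\tfrac12.\qquad\square$$

*Proof of Proposition* 3.4(b). The two barriers are provided by Lemma 3.7. Fix a large $n$ and put $i=k-n$ and $L=3\cdot2^{n+m}$, so that $Lw_i=3r_k$. Since $z>1$, we have $\tau_k/(4\tau_i)\ge Ln^2$, and we may choose $\mathcal T$ deterministically. With $K'=3K$, condition (3.10) holds with probability $1-o(1)$ by (3.3). Lemma 3.9 bounds the failure probability by $3\cdot2^{n+m-n^2}+o(1)$, and $n$ is arbitrary. □

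## 4. Proofs: the environment

We use three standard facts about centered Gaussian processes [14].

- *Concentration.* If $Z$ is a $\sigma$-Lipschitz function of independent standard Gaussians, then $\mathbb P(Z-\mathbb EZ>\lambda)\le e^{-\lambda^2/2\sigma^2}$. This applies to plus or minus a supremum of Gaussians with variances at most $\sigma^2$.
- *Sudakov's bound.* The maximum of $N$ Gaussians at mutual $L^2$-distance at least $\sigma$ has mean at least $c\sigma\sqrt{\log N}$.
- *Dudley's bound.* If $\operatorname{Var}(V(p)-V(p'))\le\sigma^2|p-p'|_j^{1/2}$ on a $j$-box, then the oscillation of $V$ on it has mean at most $C\sigma$.

Assumption (A2) gives

$$|\operatorname{Cov}(U_j(p),U_j(p'))|\le C(1+|p-p'|_j)^{-10}.\tag{4.1}$$

The same bound holds if $g_j$ is multiplied by a function with values in $[0,1]$.

### 4.1. The truncation error

*Proof of Lemma 3.1.* Write $R_k=\sum_{j\le k}a_jV_j$, where $V_j$ has kernel $g_j(1-\chi_{\lceil(j+k)/2\rceil})$. This kernel vanishes for $|p|_j\le2^{(k-j)/2-1}$. So (A2) gives $\operatorname{Var}V_j\le C2^{-9(k-j)}$. By (A3) and the Lipschitz bound on $\chi$, the increments of $V_j$ have variance at most $C|p-p'|_j$. Taking the geometric mean of these bounds,
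$$\operatorname{Var}(V_j(p)-V_j(p'))\le C2^{-4(k-j)}|p-p'|_j^{1/2}.$$
A $k$-box $B$ is covered by $C2^{(1+z)(k-j)}$ rectangles of size $r_j\times\tau_j$. By Dudley's bound and concentration,
$$\mathbb E\sup_B|V_j|\le C2^{-2(k-j)}\sqrt{k-j+1}.$$
Summing over $j$ gives $\mathbb E\sup_B|R_k|\le Ca_k$. Similarly, the variance bound and (4.1) give

$$|\operatorname{Cov}(R_k(p),R_k(p'))|\le Ca_k^2(1+|p-p'|_k)^{-5}.\tag{4.2}$$

The estimate for $R_k$ follows by concentration. For $Y_{i,k}$, Assumption (A3) bounds the variance of an increment by $Aa_i^2|p-p'|_i$, and the same two facts apply. □

### 4.2. Favorable boxes

*Proof of Lemma 3.2.* Let $\sigma^2=\sum_{i<j\le k}a_j^2$, which is comparable to $a_i^2\min\{n,1/\beta\}$. The scales $j\le i+n/4$ contribute at least $c\sigma^2$ to this sum. For these $j$, distinct corners $p,p'$ satisfy $|p-p'|_j\ge2^{n/4}$. So $\operatorname{Var}(U_j(p)-U_j(p'))\ge A^{-2}$ by (A3) and (4.1).

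Select the corner at which $Y_{i,k}$ is largest. By Sudakov's bound and concentration, this value is at least $c\sigma\sqrt n$ with probability at least $1-e^{-cn}$. By Lemma 3.1, with probability at least $1-e^{-n}$,
$$\operatorname{osc}Y_{i,k}+|R_i|+|R_k|\le Ca_i\sqrt n$$
on all the candidate boxes. If $n_0$ is large, this is less than half of $c\sigma\sqrt n$. Now use (3.2) and $\sigma\sqrt n\ge ca_i\min\{n,1/\beta\}$. □

### 4.3. Exceptional cells

The argument is a multiscale form of the greedy lattice animal bound [6].

*Proof of Lemma 3.3.* Let $\kappa=1+z$ in the general case, and $\kappa=1$ for sets with at most one cell per column. If $\mathcal S$ is one of the sets considered, then a $(k+n)$-cell contains at most $2^{\kappa n+1}$ of its cells. Write
$$u-u_k=\sum_{n\ge0}a_{k+n}V_n,\qquad V_0=R_k/a_k,\qquad V_n=U_{k+n}\quad(n\ge1).$$
Put $q_n=\lceil M2^{-\kappa n}\rceil$ and
$$Z_n=\max_{\mathcal P}\Big(\sum_{P\in\mathcal P}\sup_{P^+}V_n^2\Big)^{1/2},$$
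where $\mathcal P$ ranges over the $M$-admissible sets of at most $q_n$ $(k+n)$-cells.

Such a set can be listed along a tour of length at most $2M$ starting at the origin. It is thus determined by $q_n$ vectors of $\mathbb Z^2$ with total $\ell^1$-norm at most $2M$. So there are at most $(CM/q_n)^{2q_n}\le e^{Cq_n(n+1)}$ choices.

For fixed $\mathcal P$, the expression being maximized has mean at most $C\sqrt{q_n}$. It is the supremum of $\sum_Pw_PV_n(p_P)$ over unit vectors $w$ and points $p_P\in P^+$. By (4.1) and (4.2), these sums have variance at most $C$. Hence $Z_n$ is a $C$-Lipschitz function of the noise, and
$$\mathbb EZ_n\le C\sqrt{q_n(n+1)}.$$

Among the $(k+n)$-cells that meet $\mathcal S$, the $q_n$ largest values of $\sup_{P^+}V_n^2$ add up to at most $Z_n^2$. Every other value is at most $Z_n^2/q_n$. Also $\min\{M,2^{\kappa n+1}\}\le4M/q_n$. Therefore
$$\sum_{Q\in\mathcal S}\sup_{Q^+}V_n^2\le5MZ_n^2/q_n.$$
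By Minkowski's inequality, simultaneously for all $\mathcal S$,
$$\Big(\frac1M\sum_{Q\in\mathcal S}\sup_{Q^+}|u-u_k|^2\Big)^{1/2}\le Z:=3\sum_{n\ge0}a_{k+n}q_n^{-1/2}Z_n.$$

We have $\mathbb EZ\le C_\beta a_k$. The $Z_n$ depend on disjoint sets of noises, so the squared Lipschitz constant of $Z$ is at most
$$Ca_k^2\sum_{n\ge0}2^{-\beta n}\min\{1,2^{\kappa n}/M\}\le C_\beta a_k^2M^{-\beta/\kappa}.$$
Thus $Z\le C_\beta a_k$, with a larger constant, with probability at least $1-\exp(-c_\beta M^{\beta/\kappa})$. On this event $\mathcal S$ has at most $MC_\beta^2/\Lambda^2$ exceptional cells. Take $\Lambda=7C_\beta$. □

### 4.4. The concrete model

*Proof of Theorem 3.* Define $g_j(x,t)=0$ for $t<0$ and, for $t\ge0$,

$$g_j(x,t)=r_j^{-(1+z)/2}\int e^{i\omega x/r_j-|\omega|^zt/r_j^z}\,G_j(\omega)\,d\omega,$$

where

$$G_j(\omega)=(2\pi)^{-1/2}|\omega|^{(\beta-1)/2}\psi(\omega)\Big[r_j^z\big(1-e^{-2|\omega|^z/r_j^z}\big)\Big]^{1/2}.$$

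The functions $G_j$ are even and supported in $\{1/2\le|\omega|\le2\}$. Their derivatives of each order are bounded uniformly in $j$ and $\beta$. This gives (A1), and ten integrations by parts give (A2).

Parseval's identity in $x$ and a geometric sum in $t$ yield
$$\mathbb E\,U_j(x,t)U_j(0,0)=\int|\omega|^{\beta-1}\psi(\omega)^2e^{i\omega x/r_j-|\omega|^z|t|/r_j^z}\,d\omega.$$
Both bounds in (A3) follow from this formula. Multiplying it by $a_j^2$, rescaling $\omega$ and summing over $j$ gives (2.3), which proves (A0). □

## APPENDIX: A COVARIANCE INEQUALITY FOR DECISION TREES

We use a two-function form of the inequality of [17] and include its proof. Let $\omega=(\omega_e)$ be a finite family of independent coordinates. For a bounded function $F$, put $\operatorname{Inf}_e(F)=\mathbb E|F(\omega)-F(\omega^e)|$, where $\omega^e$ is obtained by resampling coordinate $e$.

**Lemma A.1.** *Let $G$ take values in $[0,1]$. Suppose that $G$ is computed by an algorithm that reveals coordinates one at a time, each chosen in terms of the values already seen. If $\delta_e$ is the probability that it reveals $e$, then*

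$$\operatorname{Cov}(F,G)\le\sum_e\delta_e\operatorname{Inf}_e(F).$$

*Proof.* Run the algorithm on $\omega$, and let $e_1,\dots,e_\nu$ be the coordinates revealed. Let $\omega^{(n)}$ be $\omega$ with the coordinates $e_1,\dots,e_n$ replaced by those of an independent copy. Given the revealed values, $\omega^{(\nu)}$ has the original product law. It is therefore independent of $G(\omega)$, and
$$\operatorname{Cov}(F,G)=\mathbb E\big[G(\omega)\big(F(\omega)-F(\omega^{(\nu)})\big)\big]\le\sum_n\mathbb E\big[\mathbf 1_{\{n\le\nu\}}|F(\omega^{(n-1)})-F(\omega^{(n)})|\big].$$
The first $n-1$ revealed values determine whether $n\le\nu$ and, if so, $e_n$. Given these values, $\omega^{(n-1)}$ has the product law, and $\omega^{(n)}$ is obtained from it by resampling $e_n$. So the $n$th term equals $\sum_e\mathbb P(n\le\nu,\ e_n=e)\operatorname{Inf}_e(F)$. Summing over $n$ gives the claim. □

## REFERENCES

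[1] Allasia, J., Baldasso, R., Blondel, O. and Teixeira, A. (2024). Random Markov property for random walks in random environments. arXiv:2409.12515.

[2] Avena, L. and Thomann, P. (2012). Continuity and anomalous fluctuations in random walks in dynamic random environments: numerics, phase diagrams and conjectures. arXiv:1201.2890.

[3] Baldasso, R., Hilário, M., Kious, D. and Teixeira, A. (2023). Fluctuation bounds for symmetric random walks on dynamic environments via Russo–Seymour–Welsh. arXiv:2304.05771.

[4] Blondel, O., Hilário, M. and Teixeira, A. (2020). Random walks on dynamical random environments with nonuniform mixing. *Ann. Probab.* **48**. arXiv:1805.09750.

[5] Bohr, T. and Pikovsky, A. (1993). Anomalous diffusion in the Kuramoto–Sivashinsky equation. *Phys. Rev. Lett.* **70** 2892.

[6] Cox, J. T., Gandolfi, A., Griffin, P. S. and Kesten, H. (1993). Greedy lattice animals I: Upper bounds. *Ann. Appl. Probab.* **3** 1151–1169.

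[7] Dolgopyat, D., Keller, G. and Liverani, C. (2008). Random walk in Markovian environment. *Ann. Probab.* **36** 1676–1710.

[8] Dolgopyat, D. and Liverani, C. (2009). Non-perturbative approach to random walk in Markovian environment. *Electron. Commun. Probab.* **14**. arXiv:0806.3236.

[9] Drossel, B. and Kardar, M. (2002). Passive sliders on growing surfaces and advection in Burger's flows. *Phys. Rev. B* **66** 195414.

[10] Fannjiang, A. and Komorowski, T. (1999). Fractional Brownian motion limit for a model of turbulent transport. arXiv:math/9906052.

[11] Gopalakrishnan, M. (2004). Dynamics of a passive sliding particle on a randomly fluctuating surface. *Phys. Rev. E* **69** 011105.

[12] Huveneers, F. (2018). Response to a small external force and fluctuations of a passive particle in a one-dimensional diffusive environment. *Phys. Rev. E* **97**. arXiv:1709.09008.

[13] Huveneers, F. and Simenhaus, F. (2023). Evolution of a passive particle in a one-dimensional diffusive environment. *Electron. J. Probab.* **28**.

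[14] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer, Berlin.

[15] Muirhead, S. (2022). Percolation of strongly correlated Gaussian fields II. Sharpness of the phase transition. arXiv:2206.10724.

[16] Muirhead, S. and Vanneuville, H. (2018). The sharp phase transition for level set percolation of smooth planar Gaussian fields. arXiv:1806.11545.

[17] O'Donnell, R., Saks, M., Schramm, O. and Servedio, R. (2005). Every decision tree has an influential variable. In *Proc. 46th IEEE Symposium on Foundations of Computer Science* 31–39.

[18] Redig, F. and Völlering, F. (2013). Random walks in dynamic random environments: A transference principle. *Ann. Probab.* **41**. arXiv:1211.0830.
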